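\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,a4}
\usepackage[breaklinks=true]{hyperref}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\done}{\hspace*{\fill}$\square$\medskip}
\allowdisplaybreaks[4]

\begin{document}

\title[The quartic Kontsevich model in all phases]{The planar two-point
function of the quartic Kontsevich model in all phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
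We consider the Hermitian matrix model with action
$N\Tr(E\Phi^2+\frac{\lambda}{4}\Phi^4)$. For positive $E$ its planar
two-point function is known in terms of a rational function $R$. We solve
the model for every $\lambda>0$ and every bounded Hermitian $E$, where the
action need not be convex and the spectrum of $\Phi$ can have many gaps.
The two-point function converges for $N\to\infty$ to the exponential
transform of a quadrature domain, and this limit solves the planar
non-linear equation. If $E$ has finitely many eigenvalues, the formula of
Sch\"urmann and Wulkenhaar holds in every phase once the Riemann sphere is
replaced by a uniquely determined disjoint union of spheres.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich's proof \cite{Kon} of the Witten conjecture rests on a matrix
integral with Gaussian part $\Tr(E\Phi^2)$ and cubic interaction. Quantum
field theory on noncommutative spaces suggests combining the same Gaussian
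part with a quartic interaction. Grosse and Wulkenhaar \cite{GW09,GW14}
derived a closed non-linear equation for the planar two-point function of
this model. It was solved in a special case in \cite{PW}, and for general
positive $E$ in \cite{GHW}. Sch\"urmann and Wulkenhaar
\cite[Thm.~3]{SW} gave an algebraic solution when $E$ has eigenvalues
$e_1,\dots,e_d>0$ of relative multiplicities $r_1,\dots,r_d$. It is
rational in the preimages under
\begin{equation}\label{eq:SW}
R(z)=z-\lambda\sum_{k=1}^d\frac{\varrho_k}{z+\varepsilon_k}\;,\qquad
\text{where}\quad e_k=R(\varepsilon_k)\;,\quad
r_k=\varrho_kR'(\varepsilon_k)\;.
\end{equation}
This function has become the starting point for the study of higher
topologies \cite{BHW,HW,HLW}.

The theorem of \cite{SW} has three limitations. The system (\ref{eq:SW}) is
solved near $\lambda=0$. The connection with the matrix integral goes
through a formal $1/N$-expansion and an assumed holomorphic interpolation.
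Finally, $E$ has to be positive, although the integral exists for every
Hermitian $E$. The last restriction hides the phase structure of the model:
negative eigenvalues of $E$ destroy convexity and can open gaps in the
spectrum of $\Phi$. Apart from scalar $E$, the only solution we know in this
regime is the recent one by Prekrat and Tekel \cite{PT}. They found the
eigenvalue density and the transition line for an equidistant spectrum,
where the angular integral factorises.

In this paper we remove all three limitations, and we admit any compactly
supported spectral distribution of $E$. The answer is geometric. Fill the
right half-plane with an incompressible fluid and inject more fluid, of
total area $\pi\lambda$, at the eigenvalues of $E$. The fluid then occupies
an open set $D$. The two-point function converges to the interior
exponential transform of $D$, and the part of $D$ in the left half-plane
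projects to the spectral distribution of $-\frac\lambda2\Phi^2$. The
function (\ref{eq:SW}) is the Riemann map of $D$ when $D$ is connected. The
other phases are those in which $D$ has islands.

Sets of this kind are called quadrature domains \cite{AS,Sak} and are
produced by partial balayage \cite{GS}. The exponential transform comes
from operator theory \cite{CP}. Its factorisation by the Schwarz function
and its relation to resultants are due to Gustafsson, Putinar and Tkachev
\cite{GP,GT}. We adapt these ideas to our unbounded sets and include the
proofs. Their role in \emph{normal} matrix models is well known \cite{MPT}.
For Hermitian models with an external matrix, the work of Matytsin,
Guionnet and Zeitouni \cite{Mat,GZ,Gui} gives a variational description of
the free energy, which we do not use. We work instead with the equations of
motion. They close on $\Phi^2$ only if $E$ has no component that
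anticommutes with $\Phi$ in the limit. We exclude such a component by
resampling the signs of the eigenvalues of $\Phi$.

\section{Matrix integrals}

Let $E=\mathrm{diag}(E_1,\dots,E_N)$ be real and $\lambda>0$. On Hermitian
$N\times N$-matrices consider the probability measure
\begin{equation}\label{eq:measure}
d\mathbb{P}(\Phi)=\frac1Z\exp\Big({-}N\Tr\Big(E\Phi^2
+\frac\lambda4\Phi^4\Big)\Big)d\Phi\;,
\end{equation}
with expectation $\langle\,\cdot\,\rangle$. The two-point function is
$G_{|ab|}=N\langle\Phi_{ab}\Phi_{ba}\rangle$ for $a\neq b$. We write
$\tr=\frac1N\Tr$. Our only assumption on $E=E^{(N)}$ is
\begin{equation}\label{eq:ass}
\|E\|\leq L\;,\qquad \frac1N\sum_{a=1}^N\delta_{E_a}\longrightarrow\rho
\quad\text{weakly as }N\to\infty\;.
\end{equation}

For a word $Q$ in the letters $\Phi,E$ put
$\partial Q=\sum_{Q=Q_1\Phi Q_2}Q_1\otimes Q_2$, and extend linearly. The
defect in the equation of motion is
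\[
\delta_Q(\Phi)=\tr\otimes\tr(\partial Q)-\tr(Q\xi)\;,\qquad
\xi=E\Phi+\Phi E+\lambda\Phi^3\;.
\]
Write $\Phi=U\,\mathrm{diag}(x_i)\,U^*$. We also need the matrix
$\tilde\Phi=U\,\mathrm{diag}(\tilde x_i)\,U^*$, where
$\tilde x_i=\pm|x_i|$ with independent fair signs. Note that
$\tilde\Phi^2=\Phi^2$. All the probabilistic input is contained in the
following statement, proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:prob}
There is $C_0=C_0(L,\lambda)$ with $\mathbb{P}(\|\Phi\|>t)\leq e^{-Nt^2}$
for $t\geq C_0$. The following quantities tend to zero in probability:
\begin{enumerate}[\rm(a)]
\item $\delta_Q(\Phi)$ and $\delta_Q(\tilde\Phi)$, for every polynomial $Q$;
\item $\int_0^T(\tr\sin(t\Phi))^2\,dt/t$, for every $T>0$;
\item $\tr(f(E)\varphi(\tilde\Phi))$ and
$\frac1N\sum_{i\neq j}\tilde x_i\tilde x_j\,\chi(x_i^2-x_j^2)\,
|(U^*EU)_{ij}|^2$, for all polynomials $f,\chi$ and odd polynomials
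$\varphi$.
\end{enumerate}
\end{proposition}

\section{The planar two-point function}

The non-linear equation of \cite{GW09} reads
\begin{equation}\label{eq:GW}
\Big(\zeta+\eta+\lambda\!\int\! G(\zeta,t)\,d\rho(t)\Big)G(\zeta,\eta)
=1+\lambda\!\int\frac{G(t,\eta)-G(\zeta,\eta)}{t-\zeta}\,d\rho(t)\;.
\end{equation}
For atomic $\rho$ it is the equation solved in \cite{SW}. Let
$\Pi=\{\re\zeta<0\}$ and $\HH=\{\im\zeta>0\}$, let $dA$ be area measure, and
put
\[
g(\zeta)=\int\frac{d\rho(t)}{\zeta-t}\;,\qquad
C_K(\zeta)=\frac1\pi\int_K\frac{dA(p)}{\zeta-p}\;.
\]

\begin{definition}\label{def:droplet}
A \emph{droplet} for $(\rho,\lambda)$ is a set
$K=\{\alpha+\ii\beta:\alpha<0,\ |\beta|<h(\alpha)\}$ such that
\[
C_K=\lambda g\qquad\text{almost everywhere on }\Pi\setminus K\;.
\]
Here $h\geq0$ is measurable, has bounded support and satisfies
$h(\alpha)\leq C|\alpha|^{-1/2}$. With a droplet we associate
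\begin{align*}
V(\zeta)&=\frac1\pi\int_K\log|\zeta-p|\,dA(p)
-\lambda\int\log|\zeta-t|\,d\rho(t)\;,\\
D&=\{V>0\}\cup\{\re\zeta>0\}\;.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\rho$ be a compactly supported probability measure on $\R$, and let
$\lambda>0$.
\begin{enumerate}[\rm(i)]
\item There is a droplet $K$, unique up to a null set. The set $D$ is open,
$\rho(D)=1$, and $D\cap\Pi=K$ up to a null set.
\item The function
\begin{equation}\label{eq:G}
G(\zeta,\eta)=\lim_{T\to\infty}\frac1T\exp\bigg(\frac1\pi
\int_{p\notin D,\;|p|<T}\frac{dA(p)}{(p-\zeta)(\bar p-\eta)}\bigg)
\end{equation}
is symmetric and holomorphic on $D\times D$, and solves \eqref{eq:GW} there.
\item Assume \eqref{eq:ass}. For all continuous $f_1,f_2$,
\begin{equation}\label{eq:limit}
\tr\big(f_1(E)\Phi f_2(E)\Phi\big)\longrightarrow
\iint f_1(t)f_2(t')\,G(t,t')\,d\rho(t)\,d\rho(t')
\end{equation}
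in probability and in mean. The eigenvalue distribution of $\Phi$ converges
in probability to $\frac1\pi|x|\,h(-\frac\lambda2x^2)\,dx$. The normalised
trace of every word in $\Phi,E$ converges to a constant which depends only
on the word and on $(\rho,\lambda)$.
\end{enumerate}
\end{theorem}

For finitely many eigenvalues the solution is algebraic in every phase. Our
$r_k,\varrho_k$ are those of \cite{SW} divided by $N$.

\begin{theorem}\label{thm:finite}
Let $\rho=\sum_{k=1}^dr_k\delta_{e_k}$ with distinct real $e_k$ and weights
$r_k>0$ of sum one. Let $\lambda>0$.
\begin{enumerate}[\rm(i)]
\item There are a partition $\{1,\dots,d\}=I_0\sqcup\dots\sqcup I_n$, in
which only $I_0$ may be empty, real numbers $c_1,\dots,c_n$ and positive
numbers $\varepsilon_k,\varrho_k$ such that
\[
R_0(z)=z-\lambda\sum_{k\in I_0}\frac{\varrho_k}{z+\varepsilon_k}\;,\qquad
R_i(z)=c_i-\lambda\sum_{k\in I_i}\frac{\varrho_k}{z+\varepsilon_k}
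\quad(1\leq i\leq n)
\]
satisfy
\begin{equation}\label{eq:system}
e_k=R_i(\varepsilon_k)\;,\quad r_k=\varrho_kR_i'(\varepsilon_k)
\quad(k\in I_i)\;,\qquad c_i\leq R_{i-1}(0)\quad(i\geq1)\;.
\end{equation}
These data are unique up to a common rescaling of
$(\varepsilon_k,\varrho_k)_{k\in I_i}$ for each $i\geq1$. The $R_i$ map the
right half-plane biholomorphically onto the components of $D$.
\item Combine the $R_i$ into a map $R$ of degree $d+1$ on the disjoint union
of $n+1$ spheres, and let $z\mapsto-z$ act on each sphere. For $z,w$ in the
right half-planes of any of these spheres,
\begin{equation}\label{eq:rational}
G(R(z),R(w))=\frac{1}{R(w)-R(-z)}\prod_{j=1}^d
\frac{R(z)-R(-\hat w^j)}{R(z)-e_j}\;,
\end{equation}
where $\hat w^1,\dots,\hat w^d$ are the other preimages of $R(w)$.
\item If $E$ has the eigenvalues $e_k$ with multiplicities $r_kN+o(N)$, then
$G_{|ab|}\to G(e_k,e_l)$ for $a\neq b$ with $E_a=e_k$ and $E_b=e_l$.
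\item The number $n$ is non-increasing in $\lambda$, is at most
$\#\{k:e_k<0\}$, and vanishes for $\lambda>16\max_ke_k^2$.
\end{enumerate}
\end{theorem}

Thus (\ref{eq:SW}) has at most one positive solution, and it has one exactly
when $D$ is connected. In that case (\ref{eq:rational}) is the formula of
\cite{GHW,SW}. If all $e_k\geq0$, this happens for every $\lambda>0$. In
general each island of $D$ contributes a symmetric pair of intervals to the
spectrum of $\Phi$, and the islands merge as $\lambda$ grows.

\begin{remark}
If the discs $|\zeta-e_k|<\sqrt{\lambda r_k}$ are disjoint and lie in $\Pi$,
they form the droplet. Then $n=d$ and, for $k\neq l$,
\begin{align*}
G(e_k,e_k)&=-\frac{2e_k}{\lambda r_k}\prod_{j\neq k}
\Big(1-\frac{\lambda r_j}{(e_k-e_j)^2}\Big)\;,\\
G(e_k,e_l)&=-\frac{e_k+e_l}{(e_k-e_l)^2}\prod_{j\neq k,l}
\Big(1-\frac{\lambda r_j}{(e_k-e_j)(e_l-e_j)}\Big)\;.
\end{align*}
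For $d=1$ the disc touches the imaginary axis at $e_1=-\sqrt\lambda$, the
classical transition between one and two cuts. As a second check, let $\rho$
be uniform on $[c-\sigma,c+\sigma]$. The island is then the image of the
unit disc under $z\mapsto c+\frac{\lambda}{2\sigma}\log\frac{1+rz}{1-rz}$,
where $r^2=\tanh(\sigma^2/\lambda)$. It touches the axis at
$c=-\frac{\lambda}{2\sigma}\log\frac{1+r}{1-r}$, which is the transition
line \cite[(1.4)]{PT}.
\end{remark}

We use the following classical facts. Let
$H\varphi(x)=\mathrm{p.v.}\!\int\varphi(y)\,dy/(x-y)$.

\begin{proposition}[\cite{Gar,AD}]\label{prop:classical}
Let $1<p<\infty$.
\begin{enumerate}[\rm(a)]
\item For $\varphi\in L^p$ the principal value $H\varphi$ converges in $L^p$
and almost everywhere. The Cauchy integral $\int\varphi(y)\,dy/(w-y)$ lies
in the Hardy spaces $H^p$ of both half-planes, with boundary values
$H\varphi\mp\ii\pi\varphi$ at $x\pm\ii0$. A function in $H^2$ of both
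half-planes is the Cauchy integral of its jump.
\item A holomorphic function on $\HH$ which vanishes at infinity, and whose
real part is bounded in $L^p$ on horizontal lines, lies in $H^p$.
\item If $\Theta:\HH\to\HH$ is holomorphic and extends holomorphically to
$\infty$ with $\Theta(\infty)=1$, then
$\log\Theta(m)=\frac1\pi\int\arg\Theta(t+\ii0)\,dt/(t-m)$.
\end{enumerate}
\end{proposition}

\section{The exponential transform}\label{sec:exp}

In this section a droplet $K$ is given. Its existence is proved in the next
one. The real part is bounded on $K$, and the width of $K$ at height $\beta$
is $O(\beta^{-2})$. Hence $C_K$ is continuous and vanishes at infinity.
Letting $\zeta\to-\infty$ in $C_K=\lambda g$ shows that $K$ has area
$\pi\lambda$. It follows that $V$ vanishes at infinity. Moreover $V$ is lower
semicontinuous, so that $D$ is open, and
\[
2\partial V=C_K-\lambda g\;,\qquad \Delta V=2\cdot\one_K-2\pi\lambda\rho\;.
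\]

\begin{lemma}\label{lem:unique}
The function $V(\alpha+\ii\beta)$ is non-negative, even in $\beta$ and
non-increasing in $|\beta|$. Up to null sets, $K=D\cap\Pi$ and $K$ is the
only droplet. For $\zeta_0\notin D$ and the closed disc $B_r$ of radius $r$
about $\zeta_0$ one has $\lambda\rho(B_r)\leq4r^2$. In particular
$\rho(D)=1$.
\end{lemma}
\noindent\emph{Proof.}
The derivative $V_\beta$ is continuous on $\HH$ and vanishes almost
everywhere on $\Pi\setminus K$. On the open set
$O=\{\zeta\in\HH:V_\beta>0\}$ we therefore have $\Delta V=2\cdot\one_\Pi$.
This does not depend on $\beta$, so $V_\beta$ is harmonic on $O$. On $\HH$
one has $V_\beta\leq-\im C_K$, and the right hand side vanishes on $\R$ and
at infinity. By the maximum principle $O$ is empty. Thus $V$ decreases to
zero along vertical half-lines, and $V=0$ almost everywhere on
$\Pi\setminus K$. Conversely, $V\in W^{2,2}_{\mathrm{loc}}(\C\setminus\R)$
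implies $\Delta V=0$ almost everywhere on $\{V=0\}$. Hence $K=D\cap\Pi$ up to
a null set.

For two droplets, $V_1-V_2$ is continuous and vanishes at infinity. Where it
is positive we have $V_1>0$, hence $\one_{K_1}=\one_\Pi\geq\one_{K_2}$, so it
is subharmonic there. This gives $V_1\leq V_2$, and by symmetry $V_1=V_2$.

If $\zeta_0\notin D$, then $V(\zeta_0)=0$. Jensen's formula for the mean of
$V\geq0$ over the circle of radius $T>r$ gives
\[
0\leq\int_0^T\Big(\frac{|K\cap B_s|}{\pi}-\lambda\rho(B_s)\Big)\frac{ds}{s}
\leq\frac{T^2}{2}-\lambda\rho(B_r)\log\frac Tr\;.
\]
Take $\log(T/r)=1$. Finally, $\mathrm{supp}\,\rho\setminus D$ is covered by
$O(1/r)$ such discs, so it has $\rho$-measure zero.\done

The limit (\ref{eq:G}) exists because $D^c$ differs from $\Pi$ by a set of
finite area. It defines a continuous function on the set where
$\eta\neq\bar\zeta$ or $\zeta\in D$. The substitution $p\mapsto\bar p$ shows
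that $G$ is symmetric. As distributions,
\begin{equation}\label{eq:dbarG}
\bar\partial_\zeta G(\zeta,\eta)
=\frac{\one_{D^c}(\zeta)}{\eta-\bar\zeta}\,G(\zeta,\eta)\;,
\end{equation}
so $G$ is holomorphic on $D\times D$. Let $S_0(\zeta)=\bar\zeta$ on $\Pi$ and
$S_0(\zeta)=-\zeta$ elsewhere, and define the \emph{Schwarz function}
$S=S_0+\lambda g-C_K$. Then
\begin{equation}\label{eq:dbarS}
\bar\partial S=\one_{D^c}+\pi\lambda\rho\;,\qquad
S(\zeta)=\bar\zeta\quad\text{almost everywhere on }D^c\;.
\end{equation}

\begin{lemma}\label{lem:ext}
For $\eta\neq\bar\zeta$ one has
$(\eta-S_0(\zeta))(\zeta-S_0(\eta))\,G(\zeta,\eta)=\mathcal{E}(\zeta,\eta)$,
where
\[
\mathcal{E}(\zeta,\eta)=(\zeta+\eta)\exp\Big({-}\frac1\pi\int_K
\frac{dA(p)}{(\zeta-p)(\eta-\bar p)}\Big)\;.
\]
\end{lemma}
\noindent\emph{Proof.}
Let $G_0$ be (\ref{eq:G}) with $\Pi$ in place of $D^c$. We have to show
$(\eta-S_0(\zeta))(\zeta-S_0(\eta))G_0=\zeta+\eta$. By the analogue of
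(\ref{eq:dbarG}), the left hand side is holomorphic on the connected set
$\{\eta\neq\bar\zeta\}$. For $\re\zeta>0$, polar coordinates about $\zeta$
and $\int_{-\pi/2}^{\pi/2}\log\cos\theta\,d\theta=-\pi\log2$ give
$G_0(\zeta,\bar\zeta)=1/(2\re\zeta)$. Since $G_0$ is holomorphic for
$\re\zeta,\re\eta>0$, it equals $1/(\zeta+\eta)$ there. The identity theorem
finishes the proof.\done

For fixed $\zeta$ and real $\eta\to\pm\infty$, dominated convergence gives
\begin{equation}\label{eq:Easy}
\frac{\mathcal{E}(\zeta,\eta)}{\zeta+\eta}
=1-\frac{C_K(\zeta)}{\eta}+o\Big(\frac1\eta\Big)\;.
\end{equation}

\begin{proposition}\label{prop:solution}
The function $G$ solves \eqref{eq:GW} on $D\times D$. It is positive at real
points and $\rho\otimes\rho$-integrable. For all sufficiently negative real
$\zeta,\eta$ one has $\mathcal{E}(\zeta,\eta)=P_G(\zeta,\eta)$, where
\begin{equation}\label{eq:PG}
P_G(\zeta,\eta)=\zeta+\eta-\lambda g(\zeta)-\lambda g(\eta)
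+\lambda^2\iint\frac{G(t,t')\,d\rho(t)\,d\rho(t')}{(\zeta-t)(\eta-t')}\;.
\end{equation}
\end{proposition}
\noindent\emph{Proof.}
Fix $\eta\in D$. The function $G(\cdot,\eta)$ is continuous on $\C$ and has
locally bounded $\bar\partial$-derivative. Mollifying it justifies the
product rule for $(\eta-S)\,G(\cdot,\eta)$. By (\ref{eq:dbarG}) and
(\ref{eq:dbarS}) the terms with $\one_{D^c}$ cancel, and the
$\bar\partial$-derivative of the product is $-\pi\lambda G(\cdot,\eta)\rho$.
By Lemma~\ref{lem:ext} the product tends to $1$ at infinity. Liouville's
theorem gives, for $\zeta\notin\mathrm{supp}\,\rho$,
\begin{equation}\label{eq:linear}
(\eta-S(\zeta))\,G(\zeta,\eta)
=1-\lambda\int\frac{G(t,\eta)}{\zeta-t}\,d\rho(t)\;.
\end{equation}

Now fix $\zeta\in D$, put $W(\zeta)=\int G(\zeta,t)\,d\rho(t)$ and let
$\eta\to+\infty$. Equation (\ref{eq:linear}) with $\zeta,\eta$ exchanged, and
$S(\eta)=-\eta+o(1)$, give
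$G=\eta^{-1}-(\zeta+\lambda W(\zeta))\eta^{-2}+o(\eta^{-2})$.
Lemma~\ref{lem:ext} and (\ref{eq:Easy}) give
$G=\eta^{-1}+(S_0(\zeta)-C_K(\zeta))\eta^{-2}+o(\eta^{-2})$. Therefore
\begin{equation}\label{eq:SW2}
S(\zeta)=\lambda g(\zeta)-\zeta-\lambda W(\zeta)\qquad\text{on }D\;.
\end{equation}
Inserting this into (\ref{eq:linear}) gives (\ref{eq:GW}) for
$\zeta\notin\mathrm{supp}\,\rho$. Both sides are holomorphic in $\zeta\in D$,
so the equation holds everywhere.

Finally fix a real $\zeta$ to the left of $\overline D$ and of
$\mathrm{supp}\,\rho$, and put
$F(\eta)=(\zeta-S(\eta))(\eta-\zeta)\,G(\zeta,\eta)$. Near $\eta=\zeta$ this
is the holomorphic function $\mathcal{E}(\zeta,\eta)$. Elsewhere the
computation above applies, so that
$\bar\partial F=-\pi\lambda(\eta-\zeta)G(\zeta,\eta)\rho$. We have
$F=O(|\eta|)$ at infinity. For sufficiently negative $\eta$ we have
$F=\mathcal{E}(\zeta,\eta)=\eta+\zeta-\lambda g(\zeta)+o(1)$. Hence
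\[
F(\eta)=\eta+\zeta-\lambda g(\zeta)
-\lambda\int\frac{(t'-\zeta)\,G(\zeta,t')}{\eta-t'}\,d\rho(t')\;.
\]
Since $\rho(D)=1$ and $S(\zeta)=\zeta$, we can insert (\ref{eq:linear}) for
the numerator. At real points the exponent in (\ref{eq:G}) is real, so $G>0$.
Tonelli's theorem gives integrability and $\mathcal{E}=P_G$.\done

\section{Proof of Theorem~\ref{thm:main}}

Every compactly supported $\rho$ occurs in (\ref{eq:ass}), so we may start
from the matrix integral. All statements are covariant under the rescaling
$(\Phi,E,\lambda)\mapsto(\Phi/c,c^2E,c^4\lambda)$. \emph{In this section we
set $\lambda=2$.}

Realise all matrices on one probability space. Any subsequence of $N$ has a
further subsequence along which, almost surely, $\|\Phi\|\leq C_0$ eventually
and all limits in Proposition~\ref{prop:prob} hold. Fix such an outcome.
Along a last subsequence, the normalised traces of all words in $(\Phi,E)$
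and in $(\tilde\Phi,E)$ converge. The limits $\tau$ and $\tilde\tau$ are
tracial states in which $\Phi,E$ are bounded. Both satisfy
\begin{equation}\label{eq:DS}
\tau\otimes\tau(\partial Q)=\tau(Q\xi)\;.
\end{equation}
It suffices to show that $\tau$ is independent of all choices and has the
asserted form. Convergence in mean then follows from the tail bound in
Proposition~\ref{prop:prob}.

Inside $\tau$, the letters $f,f_j$ stand for real polynomials in $E$, and
$\varphi,\varphi_j,\chi$ for polynomials in $\Phi$. Let $\mu$ be the
distribution of $\Phi$. Left multiplication by $\Phi$ and right
multiplication by $E$ commute on $L^2(\tau)$. Disintegrating their joint
spectral measure gives probability measures $\rho_x$ on $[-L,L]$ with
\[
\tau(\varphi f)=\int\varphi\,u_f\,d\mu\;,\qquad u_f(x)=\int f\,d\rho_x\;.
\]
Let $X,Y$ be left and right multiplication by $\Phi$. Their joint spectral
measure for the vectors $f_1(E),f_2(E)$ is denoted by $\kappa_{f_1,f_2}$, so
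that
\[
\tau(\varphi f_1\chi f_2)=\iint\varphi(x)\chi(y)\,d\kappa_{f_1,f_2}(x,y)\;.
\]
Its first marginal is $u_{f_1f_2}\mu$. Put $\mathcal{D}=\{(x,y):x^2=y^2\}$.
The corresponding objects for $\tilde\tau$ carry a tilde. The next two lemmas
use only (\ref{eq:DS}), and hold for both states. The first is a Ward
identity of the kind used in \cite{DGMR,GW14}; compare also \cite{EO}.

\begin{lemma}\label{lem:ward}
For $B=\varphi_1f_1\varphi_2\cdots f_{m-1}\varphi_m$ one has
\begin{align}
\tau(B[\Phi^2,E^n])=\sum_{i+i'=n-1}\sum_{j=1}^{m-1}\Big(
&\tau(E^i\varphi_1\cdots\varphi_jf_j)\,
\tau(\varphi_{j+1}\cdots\varphi_mE^{i'})\nonumber\\
-\,&\tau(E^i\varphi_1\cdots\varphi_j)\,
\tau(f_j\varphi_{j+1}\cdots\varphi_mE^{i'})\Big)\;.\label{eq:ward}
\end{align}
In particular, outside $\mathcal{D}$ the measure $\kappa_{f,E^n}$ equals
\begin{equation}\label{eq:offdiag}
\sum_{i+i'=n-1}\frac{u_{fE^i}(x)\,u_{E^{i'}}(y)-u_{E^i}(x)\,u_{fE^{i'}}(y)}
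{y^2-x^2}\,d\mu(x)\,d\mu(y)\;.
\end{equation}
\end{lemma}
\noindent\emph{Proof.}
Take $Q=[A,\Phi]$ in (\ref{eq:DS}), for a word $A$. Since
$[\Phi,\xi]=[\Phi^2,E]$,
\[
\tau(A[\Phi^2,E])=\sum_{A=A_1\Phi A_2}
\big(\tau(A_1)\tau(\Phi A_2)-\tau(A_1\Phi)\tau(A_2)\big)\;.
\]
Put $A=E^iBE^{i'}$ and sum over $i+i'=n-1$. The sum over the letters of each
$\varphi_j$ telescopes. The two outermost terms $\tau(E^i)\tau(BE^{i'})$ and
$-\tau(E^iB)\tau(E^{i'})$ cancel in the sum over $i,i'$, which leaves
(\ref{eq:ward}). The case $m=2$ is (\ref{eq:offdiag}).\done

\begin{lemma}\label{lem:diag}
The measure $\mu$ has a density $\psi\in\bigcap_{p<\infty}L^p$, and
$H\psi=x(u_E+x^2)$ holds $\mu$-almost everywhere. The restriction of
$\kappa_{f,E}$ to $\{x=y\}$ has first marginal $u_fu_E\,\mu$.
\end{lemma}
\noindent\emph{Proof.}
For $Q=\varphi f$, equation (\ref{eq:DS}) reads
\begin{equation}\label{eq:DS1}
\iint\frac{\varphi(x)-\varphi(y)}{x-y}\,u_f(y)\,d\mu(x)\,d\mu(y)
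=\iint(x+y)\varphi(x)\,d\kappa_{f,E}+2\!\int\! x^3\varphi\,u_f\,d\mu\;.
\end{equation}
Take $f=1$ and, by approximation, $\varphi(x)=1/(w-x)$. For
$F(w)=\int d\mu(x)/(w-x)$ we get $F(w)^2=\int2x(u_E+x^2)\,d\mu(x)/(w-x)$. The
imaginary part gives $|\re F|\,|\im F|\leq C|\im F|$, so $\re F$ is bounded.
By Proposition~\ref{prop:classical}(b), $F\in H^p$ for all $1<p<\infty$. This
gives the density.

The left hand side of (\ref{eq:DS1}) now equals
$\int\varphi\,(H(u_f\psi)+u_fH\psi)\,d\mu$. The case $f=1$ yields the formula
for $H\psi$. On the right hand side, $\{x=-y\}$ does not contribute. By
(\ref{eq:offdiag}) the complement of $\mathcal{D}$ contributes
$\int\varphi\,(H(u_f\psi)-u_fH\psi)\,d\mu$. What remains is
\[
\int_{x=y}2x\varphi\,d\kappa_{f,E}=\int2\varphi\,u_f\,(H\psi-x^3)\,d\mu
=\int2x\varphi\,u_fu_E\,d\mu\;.
\]
The origin carries no mass, because $\mu$ has no atoms.\done

This argument gives no information about the line $x=-y$. For that we use the
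random signs.

\begin{lemma}\label{lem:key}
For the state $\tau$, the functions $\psi$ and $u_f$ are even, and
\begin{equation}\label{eq:eigen}
H(u_f\psi)=x\,(u_{fE}+x^2u_f)\qquad\mu\text{-almost everywhere}\;.
\end{equation}
The component of $f(E)$ in the spectral subspace of $\mathcal{D}$ is
$u_f(\Phi)$. Moreover,
\begin{equation}\label{eq:twopoint}
\tau(f_1\Phi f_2\Phi)=\int x^2\,u_{f_1}u_{f_2}\,d\mu\;.
\end{equation}
\end{lemma}
\noindent\emph{Proof.}
By Proposition~\ref{prop:prob}(b),(c), the measures $\mu,\tilde\mu$ and the
functions $\tilde u_f$ are even. Since $\Phi^2=\tilde\Phi^2$, we have
$\mu=\tilde\mu$, the even part of $u_f$ is $\tilde u_f$, and
$\kappa_{f,f}(\mathcal{D})=\tilde\kappa_{f,f}(\mathcal{D})$.

We first treat $\tilde\tau$. Let $\chi$ be a real polynomial with
$\chi(0)=1$. By Proposition~\ref{prop:prob}(c),
\[
\iint xy\,\chi(x^2-y^2)\,d\tilde\kappa_{E,E}
=\lim\frac1N\sum_i\tilde x_i^2\,(U^*EU)_{ii}^2
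\geq\int x^2\tilde u_E^2\,d\mu\;.
\]
For the inequality, use
$(U^*EU)_{ii}^2\geq2\varphi(\tilde x_i)(U^*EU)_{ii}-\varphi(\tilde x_i)^2$,
pass to the limit, and let $\varphi\to\tilde u_E$ in $L^2(\mu)$. Now let
$\chi$ tend boundedly to $\one_{\{0\}}$ on the relevant compact interval. By
Lemma~\ref{lem:diag} the left hand side tends to
$\int x^2\tilde u_E^2\,d\mu-\int_{x=-y}x^2\,d\tilde\kappa_{E,E}$. So the
positive measure $\tilde\kappa_{E,E}$ vanishes on $\{x=-y\}$. By
Cauchy--Schwarz, so does every $\tilde\kappa_{f,E}$.

For even $\varphi$ one has
$\mathrm{p.v.}\!\int\varphi(y)\,dy/(y^2-x^2)=-H\varphi(x)/x$. By
(\ref{eq:offdiag}), the part of $\tilde\kappa_{f,E^n}$ outside $\mathcal{D}$
therefore has a first marginal with $\mu$-density
\begin{equation}\label{eq:marginal}
\frac1x\sum_{i+i'=n-1}\Big(\tilde u_{E^i}\,H(\tilde u_{fE^{i'}}\psi)
-\tilde u_{fE^i}\,H(\tilde u_{E^{i'}}\psi)\Big)\;.
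\end{equation}
For $n=1$ we add the diagonal part and obtain the full marginal:
\[
\tilde u_{fE}=\tilde u_f\tilde u_E
+\frac{H(\tilde u_f\psi)-\tilde u_fH\psi}{x}\;.
\]
With the formula for $H\psi$ this is (\ref{eq:eigen}) for $\tilde u_f$.
Insert it into (\ref{eq:marginal}). The terms with $x^2$ cancel, and the rest
telescopes to $\tilde u_{fE^n}-\tilde u_f\tilde u_{E^n}$. By linearity,
$\tilde\kappa_{f,f}(\mathcal{D})=\int\tilde u_f^2\,d\mu$.

We return to $\tau$. The vector $u_f(\Phi)$ is the projection of $f(E)$ onto
the functions of $\Phi$, and these lie in the spectral subspace of
$\mathcal{D}$. Hence
\[
\int\tilde u_f^2\,d\mu\leq\int u_f^2\,d\mu\leq\kappa_{f,f}(\mathcal{D})
=\int\tilde u_f^2\,d\mu\;.
\]
Equality shows that $u_f=\tilde u_f$ and identifies the
$\mathcal{D}$-component of $f(E)$. Finally,
$\tau(f_1\Phi f_2\Phi)=\iint xy\,d\kappa_{f_1,f_2}$. The set $\mathcal{D}$
contributes the right hand side of (\ref{eq:twopoint}). Its complement
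contributes zero because (\ref{eq:offdiag}) is even in $y$.\done

Equations (\ref{eq:eigen}) and (\ref{eq:twopoint}) extend to continuous
complex $f$. For $\zeta\notin[-L,L]$ let $u_\zeta$ be $u_f$ with
$f(t)=1/(\zeta-t)$, and put
\begin{equation}\label{eq:P}
P(\zeta,\eta)=\zeta+\eta-2g(\zeta)-2g(\eta)
+4\int x^2u_\zeta u_\eta\,d\mu\;.
\end{equation}
Equation (\ref{eq:eigen}) is a singular integral equation of Carleman type.
As in \cite{GW14,PW}, it is solved through an angle function.

\begin{proposition}\label{prop:droplet}
Define $h(-x^2)=\pi\psi(x)/x$ for $x>0$. The corresponding set $K$ is, up to
a null set, a droplet. It determines all $u_f$, and $P=\mathcal{E}$ for
sufficiently negative real arguments.
\end{proposition}
\noindent\emph{Proof.}
The set $K$ has area $2\pi$ and bounded real part. Put
\[
A_\zeta(w)=w+\int\frac{u_\zeta(x)\,d\mu(x)}{w-x}\;.
\]
For $f(t)=1/(\zeta-t)$ we have $u_{fE}=\zeta u_\zeta-1$. So (\ref{eq:eigen})
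gives
\begin{equation}\label{eq:bv}
A_\zeta(x\pm\ii0)=u_\zeta(x)\big(x(\zeta+x^2)\mp\ii\pi\psi(x)\big)
\end{equation}
for almost every $x$ with $\psi(x)>0$. For almost every other $x$ the two
boundary values agree. The exceptional set can be chosen independently of
$\zeta$. To see this, view $A_\zeta(w)-w$ as an $H^2$-function of $w$ with
values in the Bergman space of a disc of points $\zeta$, and use countably
many discs.

Since $\psi\in L^4$, the function $A_\zeta A_\eta-w^2-g(\zeta)-g(\eta)$ lies
in $H^2$ of both half-planes. Its jump follows from (\ref{eq:bv}) and is odd
in $x$. We obtain
\begin{equation}\label{eq:product}
A_\zeta(w)A_\eta(w)=w^2+g(\zeta)+g(\eta)
+\int\frac{x^2(\zeta+\eta+2x^2)}{w^2-x^2}\,u_\zeta u_\eta\,d\mu(x)\;.
\end{equation}
At $w^2=-\frac12(\zeta+\eta)$ the right hand side is $-\frac12P(\zeta,\eta)$.
If this $w$ is real and non-zero, the same holds for the vertical boundary
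value, by dominated convergence.

\emph{The shape of $K$.} Take $\zeta=\alpha+\ii\beta\in\HH$ with
$\alpha=-x^2$, and $\eta=\bar\zeta$. For almost every $x>0$ and all $\beta>0$
we get
\[
P(\zeta,\bar\zeta)=\begin{cases}
2x^2|u_\zeta(x)|^2\,(h(\alpha)^2-\beta^2)&\text{if }\psi(x)>0\;,\\
-2|A_\zeta(x+\ii0)|^2&\text{if }\psi(x)=0\;.\end{cases}
\]
Here $u_\zeta(x)\neq0$ because its imaginary part is negative. Thus, for
almost every $\alpha<0$, the open set
$\Omega=\{\zeta\in\Pi\cap\HH:P(\zeta,\bar\zeta)>0\}$ has the vertical section
$(0,h(\alpha))$. By (\ref{eq:P}),
$P(\zeta,\bar\zeta)\leq2\alpha+C\beta^{-2}$ for bounded $\alpha$. This gives
$h(\alpha)\leq C|\alpha|^{-1/2}$ almost everywhere.

With each of its points, $\overline\Omega$ contains the vertical segment down
to $\R$. Together with the bound on $h$, this shows that the open set
$O=(\Pi\cap\HH)\setminus\overline\Omega$ is connected. The function
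$P(\zeta,\bar\zeta)$ is real analytic on $\HH$ and not identically zero, so
$\partial\Omega$ is a null set. Hence $O=(\Pi\cap\HH)\setminus K$ up to a
null set.

\emph{The Cauchy transform of $K$.} Let $\zeta<-L-C_0^2$ be real. Then
$u_\zeta<0$, so $A_\zeta$ maps $\HH$ to itself. By (\ref{eq:product}) with
$\eta=\zeta$, we have $\im A_\zeta(w)^2>0$ for $w$ in the first quadrant.
Therefore $0<\arg A_\zeta<\pi/2$ there. For almost every $x>0$ this forces
$\arg A_\zeta(x+\ii0)=0$ if $\psi(x)=0$. Together with (\ref{eq:bv}), in both
cases
\[
\arg A_\zeta(x+\ii0)=\arctan\frac{h(\alpha)}{\alpha-\zeta}
=\frac12\int_{-h(\alpha)}^{h(\alpha)}\frac{d\beta}{\alpha+\ii\beta-\zeta}\;,
\qquad\alpha=-x^2\;.
\]
The function
\[
\Theta_\zeta(m)=\frac{A_\zeta(\sqrt m)}{\sqrt m}
=1+\int\frac{u_\zeta\,d\mu(x)}{m-x^2}
\]
maps $\HH$ to itself and is positive for $m<0$.
Proposition~\ref{prop:classical}(c) gives
\begin{equation}\label{eq:Theta}
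\log\Theta_\zeta(m)=\frac1{2\pi}\int_K\frac{dA(p)}{(\zeta-p)(m+\re p)}\;.
\end{equation}
The coefficient of $1/m$ at infinity is $g(\zeta)=\frac12C_K(\zeta)$. This
identity continues analytically to $O$ and to its mirror image, so $K$ is a
droplet. By (\ref{eq:Theta}), $K$ determines $u_\zeta\mu$ for all these
$\zeta$. The corresponding functions $1/(\zeta-t)$ span a dense subspace of
$C[-L,L]$, so $K$ determines every $u_f$.

Finally, $P(\zeta,\eta)=(\zeta+\eta)\Theta_\zeta(m)\Theta_\eta(m)$ at
$m=-\frac12(\zeta+\eta)$. Insert (\ref{eq:Theta}), with $p\mapsto\bar p$ in
the second factor. Since
\[
\frac1{\zeta-p}+\frac1{\eta-\bar p}
=-\frac{2(m+\re p)}{(\zeta-p)(\eta-\bar p)}\;,
\]
the result is $\mathcal{E}(\zeta,\eta)$.\done

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Part (i) follows from Proposition~\ref{prop:droplet} and
Lemma~\ref{lem:unique}. Part (ii) was shown in Section~\ref{sec:exp}. By
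uniqueness of $K$, the density $\psi(x)=\frac1\pi|x|h(-x^2)$ and the
functions $u_f$ are the same for all limit states $\tau$.
Propositions~\ref{prop:solution} and~\ref{prop:droplet} give $P=P_G$ for
sufficiently negative arguments. By (\ref{eq:twopoint}) this identifies the
limit (\ref{eq:limit}) for $f_1=1/(\zeta-t)$ and $f_2=1/(\eta-t)$, and by
density for all continuous $f_1,f_2$.

It remains to show that any two limit states agree on
$\varphi_1f_1\cdots\varphi_mf_m=Bf_m$. We use induction on $m$; the case
$m=1$ is settled. By Lemmas~\ref{lem:ward} and~\ref{lem:key}, the two states
have the same measure $\kappa_{f_m,f_m}$. Choose a polynomial $\varphi$ close
to $u_{f_m}$ in $L^2(\mu)$. Choose a polynomial $\theta$ such that
$(x^2-y^2)\theta(x,y)$ is close to $\one_{\mathcal{D}^c}$ in
$L^2(\kappa_{f_m,f_m})$. By Lemma~\ref{lem:key}, $f_m$ is then close to
$\varphi+\theta(X,Y)[\Phi^2,f_m]$ in the $L^2$-norms of both states. After
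this replacement, cyclicity and (\ref{eq:ward}) express $\tau(Bf_m)$ through
traces with fewer than $m$ blocks of $E$. On these the two states
agree.\done

\section{Proof of Theorem~\ref{thm:finite}}

Now $V$ is of class $C^1$ away from the $e_k$, where it is $+\infty$. Hence
all $e_k$ lie in $D$. At a point of $D^c$ the function $V$ is minimal, so
$\partial V=0$ and $S(\zeta)=\bar\zeta$ there. By (\ref{eq:dbarS}), $S$ is
meromorphic on $D$, with simple poles of residue $\lambda r_k$ at the $e_k$.

By Lemma~\ref{lem:unique}, every non-empty vertical section of $D$ is an
interval symmetric about $\R$. So the components of $D$ are simply connected
and correspond to the intervals of $D\cap\R$. Let $D_0$ be the component
containing the right half-plane. Every other component lies in $\Pi$ and
contains some $e_k$, since otherwise $V$ would be positive and subharmonic on
it with zero boundary values. Call these components $D_1,\dots,D_n$, from
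right to left, and put $I_i=\{k:e_k\in D_i\}$.

\medskip\noindent\emph{Existence in} (i).
We follow the classical reflection argument \cite{AS}. Let $R_i$ be a Riemann
map from the right half-plane onto $D_i$ which is real and increasing on
$(0,\infty)$. As $\zeta$ tends to $\partial D_i\cup\{\infty\}$ within $D_i$,
the function $\zeta+S(\zeta)$ approaches $\R$, and $\zeta-S(\zeta)$
approaches the circle $\ii\R\cup\{\infty\}$. By the reflection principle,
$R_i+S\circ R_i$ is an even and $R_i-S\circ R_i$ an odd rational function.
Thus $R_i$ is rational and
\begin{equation}\label{eq:SR}
S(R_i(z))=R_i(-z)\;.
\end{equation}
The poles of $R_i$ off the imaginary axis are therefore simple and located at
$-\varepsilon_k$, where $\varepsilon_k=R_i^{-1}(e_k)>0$ and $k\in I_i$. Their
residues are $-\lambda\varrho_k$ with $\varrho_k=r_k/R_i'(\varepsilon_k)>0$.

Near a pole of order $m$ on $\ii\R\cup\{\infty\}$, the image of the
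half-plane fills asymptotically a sector of opening $m\pi$. For $i\geq1$ the
area of $D_i$ is finite, so there is no such pole. The set $D_0$ exceeds a
half-plane only by a finite area, so $R_0$ has exactly one such pole. It is
simple and lies at $\infty$. Rescale $z$ so that $R_0(z)\sim z$. The constant
term vanishes, because $\zeta+S(\zeta)\to0$ as $\zeta\to+\infty$. Hence the
$R_i$ have the stated form. The inequalities in (\ref{eq:system}) express
that the intervals $D_i\cap\R$ are disjoint.

\medskip\noindent\emph{Uniqueness in} (i).
Take any solution of (\ref{eq:system}) and put $c_0=0$. If $I_i\neq\emptyset$,
then
\[
\re R_i(\ii\theta)=c_i-\lambda\sum_{k\in I_i}
\frac{\varrho_k\varepsilon_k}{\varepsilon_k^2+\theta^2}
\]
increases strictly with $|\theta|$, and $\im R_i(\ii\theta)$ has the sign of
$\theta$. By the argument principle, $R_i$ maps the right half-plane
biholomorphically onto a domain $D_i'$. The part of $D_i'$ in $\Pi$ lies
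between the graphs of $\pm h$ over $(R_i(0),c_i)$, for a continuous function
$h$. For $i=0$ this function grows like $|\alpha|^{-1/2}$ at $\alpha=0$. If
$I_0=\emptyset$, then $D_0'$ is the right half-plane. The $D_i'$ are disjoint;
put $K'=\Pi\cap\bigcup_iD_i'$.

Define $S'$ by (\ref{eq:SR}) on each $D_i'$, and by $S'(\zeta)=\bar\zeta$
elsewhere. The function $S'-S_0-\lambda g+C_{K'}$ is continuous, since its
poles cancel by (\ref{eq:system}). It is holomorphic outside finitely many
analytic arcs and vanishes at infinity, so it is zero. Thus $K'$ is a
droplet. By Lemma~\ref{lem:unique} and continuity of $h$, the $D_i'$ are the
$D_i$. This fixes $R_0$, and it fixes the other $R_i$ up to a rescaling of
$z$.

\medskip\noindent\emph{Proof of} (ii).
Multiply (\ref{eq:linear}) by $\zeta-S(\eta)$, and write this factor under
the integral as $(\zeta-t)+(t-S(\eta))$. Using (\ref{eq:SW2}), and
(\ref{eq:linear}) with exchanged arguments, we find
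\begin{equation}\label{eq:factor}
(\eta-S(\zeta))(\zeta-S(\eta))\,G(\zeta,\eta)=P_G(\zeta,\eta)
\qquad(\eta\in D)\;.
\end{equation}
In particular $P_G(S(\eta),\eta)=0$. By (\ref{eq:SR}) the rational function
$P_G(R(-w),R(w))$ then vanishes on all $n+1$ spheres. So for generic $\eta$,
the monic polynomial $P_G(\zeta,\eta)\prod_j(\zeta-e_j)$ of degree $d+1$ in
$\zeta$ vanishes at $R(-w)$ for every $w\in R^{-1}(\eta)$.

These $d+1$ roots are distinct for generic $\eta$. Suppose two branches
$w(\eta)$ gave the same function $R(-w(\eta))$. At least one of them lies on
a sphere containing some $\varepsilon_k$, and we continue it to that point.
The other branch then tends to a pole of $R(-w)$ lying over $e_k$. The only
such pole is $\varepsilon_k$, where $R$ is unramified, so the two branches
coincide. We conclude that
\[
P_G(\zeta,R(w))=(\zeta-R(-w))\prod_{j=1}^d
\frac{\zeta-R(-\hat w^j)}{\zeta-e_j}\;.
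\]
Inserting this into (\ref{eq:factor}) proves (\ref{eq:rational}).

\medskip\noindent\emph{Proof of} (iii).
Let $\Phi_{(kl)}$ be the block of $\Phi$ between the eigenspaces of $e_k$ and
$e_l$, whose dimensions are $m_k$ and $m_l$. The measure (\ref{eq:measure})
is invariant under $\prod_kU(m_k)$. Hence
\[
G_{|ab|}=\frac{N\langle\Tr\Phi_{(kl)}\Phi_{(lk)}\rangle}{m_km_l}
\quad(k\neq l)\;,\qquad
G_{|ab|}=\frac{N\langle\Tr\Phi_{(kk)}^2-\frac1{m_k}(\Tr\Phi_{(kk)})^2\rangle}
{m_k^2-1}\quad(k=l)\;.
\]
Since $\psi$ and $u_f$ are even, $\frac1N\Tr\Phi_{(kk)}\to0$ in $L^2$. Now
apply (\ref{eq:limit}).

\medskip\noindent\emph{Proof of} (iv).
Let $\lambda_1<\lambda_2$, with potentials $V_1,V_2$. The difference
$V_1-V_2$ tends to $-\infty$ at the $e_k$ and to $0$ at infinity. As in
Lemma~\ref{lem:unique}, it is subharmonic where it is positive. So
$V_1\leq V_2$, and $D$ grows with $\lambda$. Every island contains a negative
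$e_k$, which gives the first two claims. For $L=\max_k|e_k|$ and
$\lambda>16L^2$, Lemma~\ref{lem:unique} with $r=2L$ shows that
$[-L,0]\subset D$. Then $n=0$.\done

\section{Outlook}

Theorems~\ref{thm:main} and~\ref{thm:finite} describe the leading order of
the model for all $\lambda>0$ and all bounded $E$. They give no rate of
convergence, and they do not cover negative or complex $\lambda$ or the
unbounded spectra that require renormalisation. In the phases with islands,
(\ref{eq:SR}) shows that $x=R(z)$, $y=-R(-z)$ is still the spectral curve of
the model, but the curve is disconnected. It is natural to ask whether the
recursions of \cite{BHW,HW,HLW} extend to such curves, and how the
corrections in $1/N$ behave when two islands merge.

\appendix

\section{Estimates at finite $N$}\label{app}

We prove Proposition~\ref{prop:prob}. Constants do not depend on $N$. With
respect to Lebesgue and Haar measure, $(x,U)$ has a density proportional to
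\[
\prod_{i<j}(x_i-x_j)^2\,\exp\Big({-}N\sum_i\Big((U^*EU)_{ii}\,x_i^2
+\frac\lambda4x_i^4\Big)\Big)\;.
\]

\emph{Norm and gaps.} Given $U$ and the other eigenvalues, the density of
$x_i$ is proportional to $q(x)^2e^{-N(cx^2+\lambda x^4/4)}$. Here $|c|\leq L$
and $q$ is a real polynomial of degree less than $N$. Expansion in Legendre
polynomials gives $\sup_Jq^2\leq N^2|J|^{-1}\int_Jq^2$ for every interval
$J$. Chebyshev's inequality gives $|q(x)|\leq(2|x|)^N\sup_{[-1,1]}|q|$ for
$|x|\geq1$. With $J=[-1,1]$ we see that the conditional density is at most
$e^{-Nx^2}$ for $|x|\geq C_0$, if $C_0\geq1$ is large enough. This proves the
tail bound. With $|J|=1/N$ we see that it is at most $CN^3$ for
$|x|\leq C_0$. Put $y_i=|x_i|$. It follows that the event
\[
\mathcal{G}=\{y_i\leq C_0\text{ and }|y_i-y_j|\geq N^{-6}
\text{ for all }i\neq j\}
\]
has probability tending to one.

\emph{Equations of motion.} We use a standard change of variables; see
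\cite{Gui,GMS}. By linearity we may assume $Q$ self-adjoint. On the convex
set $\mathcal{B}=\{\|\Phi\|\leq C_0\}$, the derivative of
$\Phi\mapsto Q(\Phi,E)$ is a bounded operator on a Euclidean space of
dimension $N^2$. Its trace is $N^2\tr\otimes\tr(\partial Q)$. For small real
$\epsilon$, the map $\Phi\mapsto\Phi+\epsilon Q$ is therefore injective on
$\mathcal{B}$, with Jacobian at least
$\exp(\epsilon N^2\tr\otimes\tr(\partial Q)-C\epsilon^2N^2)$. It increases
the action by at most $\epsilon N^2\tr(Q\xi)+C\epsilon^2N^2$. Hence
$\langle\one_{\mathcal{B}}\,e^{\epsilon N^2\delta_Q}\rangle\leq
e^{C\epsilon^2N^2}$. For each $t>0$ there is thus $c>0$ with
\begin{equation}\label{eq:LD}
\mathbb{P}\big(\Phi\in\mathcal{B},\ |\delta_Q(\Phi)|>t\big)
\leq2e^{-cN^2}\;.
\end{equation}
This proves (a) for $\Phi$.

\emph{Signs.} Given $(y,U)$, the signs $s_i$ in $x_i=s_iy_i$ have the
probabilities $2^{-N}\Gamma(s)/\overline\Gamma$. Here
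\[
\log\Gamma(s)=-\sum_{i<j}s_is_j\log\frac{y_i+y_j}{|y_i-y_j|}\;,
\]
and $\overline\Gamma$ is the uniform average of $\Gamma$. The uniform average
of $\log\Gamma$ is zero, so $\overline\Gamma\geq1$. We now use positivity of
the logarithmic energy, as in \cite[\S3.1]{PT}, in a quantitative form. With
$\omega=N^{-7}$, put
\[
k(y,y')=\frac12\log\frac{(y+y')^2+\omega^2}{(y-y')^2+\omega^2}
=2\int_0^\infty e^{-\omega t}\sin(ty)\sin(ty')\,\frac{dt}{t}\;.
\]
On $\mathcal{G}$, the value $k(y_i,y_j)$ differs from the logarithm above by
at most $N^{-2}$ for $i\neq j$, and $k(y_i,y_i)=O(\log N)$. Therefore
\begin{equation}\label{eq:Gamma}
\log\Gamma(s)=-\int_0^\infty e^{-\omega t}\Big(\sum_i\sin(ts_iy_i)\Big)^2
\frac{dt}{t}+O(N\log N)\;.
\end{equation}
Since $\overline\Gamma\geq1$, the actual signs satisfy $\Gamma(s)\geq e^{-N}$
with conditional probability at least $1-e^{-N}$. Dividing (\ref{eq:Gamma})
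by $N^2$ proves (b).

By (\ref{eq:Gamma}) we also have $\Gamma\leq e^{CN\log N}$ on $\mathcal{G}$.
Apply Markov's inequality to $CN\log N-\log\Gamma\geq0$. It shows that
uniform signs satisfy $\Gamma(s)\geq e^{-N^{3/2}}$ with probability tending
to one, uniformly on $\mathcal{G}$. For such $s$ and large $N$, the uniform
probability $2^{-N}$ is at most $e^{2N^{3/2}}$ times the actual one. With
(\ref{eq:LD}) we get
\[
\mathbb{P}\big(|\delta_Q(\tilde\Phi)|>t\big)
\leq o(1)+2e^{2N^{3/2}-cN^2}\;,
\]
which proves (a) for $\tilde\Phi$.

Finally, given $(y,U)$, the two quantities in (c) are a linear form and an
off-diagonal quadratic form in independent fair signs. They have mean zero.
On $\mathcal{G}$ their variance is $O(1/N)$; for the second one use
$\sum_{i,j}|(U^*EU)_{ij}|^4\leq NL^4$. This proves (c).\done

\begin{thebibliography}{99}

\bibitem{AS} D.~Aharonov and H.~S.~Shapiro, Domains on which analytic
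functions satisfy quadrature identities, \emph{J. Analyse Math.} \textbf{30}
(1976), 39--73.

\bibitem{AD} N.~Aronszajn and W.~F.~Donoghue, On exponential representations
of analytic functions in the upper half-plane with positive imaginary part,
\emph{J. Analyse Math.} \textbf{5} (1956), 321--388.

\bibitem{BHW} J.~Branahl, A.~Hock and R.~Wulkenhaar, Blobbed topological
recursion of the quartic Kontsevich model I: Loop equations and conjectures,
\emph{Commun. Math. Phys.} \textbf{393} (2022), 1529--1582.

\bibitem{CP} R.~W.~Carey and J.~D.~Pincus, An exponential formula for
determining functions, \emph{Indiana Univ. Math. J.} \textbf{23} (1974),
1031--1042.

\bibitem{DGMR} M.~Disertori, R.~Gurau, J.~Magnen and V.~Rivasseau, Vanishing
of beta function of non commutative $\Phi^4_4$ theory to all orders,
\emph{Phys. Lett. B} \textbf{649} (2007), 95--102.

\bibitem{EO} B.~Eynard and N.~Orantin, Mixed correlation functions in the
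2-matrix model, and the Bethe ansatz, \emph{JHEP} \textbf{08} (2005), 028.

\bibitem{Gar} J.~B.~Garnett, \emph{Bounded analytic functions}, Academic
Press, 1981.

\bibitem{GHW} H.~Grosse, A.~Hock and R.~Wulkenhaar, Solution of all quartic
matrix models, arXiv:1906.04600.

\bibitem{GW09} H.~Grosse and R.~Wulkenhaar, Progress in solving a
noncommutative quantum field theory in four dimensions, arXiv:0909.1389.

\bibitem{GW14} H.~Grosse and R.~Wulkenhaar, Self-dual noncommutative
$\phi^4$-theory in four dimensions is a non-perturbatively solvable and
non-trivial quantum field theory, \emph{Commun. Math. Phys.} \textbf{329}
(2014), 1069--1130.

\bibitem{Gui} A.~Guionnet, First order asymptotics of matrix integrals; a
rigorous approach towards the understanding of matrix models,
\emph{Commun. Math. Phys.} \textbf{244} (2004), 527--569.

\bibitem{GMS} A.~Guionnet and \'E.~Maurel-Segala, Matrix models at low
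temperature, arXiv:2210.05239.

\bibitem{GZ} A.~Guionnet and O.~Zeitouni, Large deviations asymptotics for
spherical integrals, \emph{J. Funct. Anal.} \textbf{188} (2002), 461--515.

\bibitem{GP} B.~Gustafsson and M.~Putinar, An exponential transform and
regularity of free boundaries in two dimensions, \emph{Ann. Scuola Norm. Sup.
Pisa} (4) \textbf{26} (1998), 507--543.

\bibitem{GS} B.~Gustafsson and M.~Sakai, Properties of some balayage
operators, with applications to quadrature domains and moving boundary
problems, \emph{Nonlinear Anal.} \textbf{22} (1994), 1221--1245.

\bibitem{GT} B.~Gustafsson and V.~G.~Tkachev, The resultant on compact
Riemann surfaces, \emph{Commun. Math. Phys.} \textbf{286} (2009), 313--358.

\bibitem{HLW} A.~Hock, J.~Lindner and R.~Wulkenhaar, Universal $x$-$y$
duality in equivariant topological recursion and quartic Kontsevich model,
arXiv:2611.08018.

\bibitem{HW} A.~Hock and R.~Wulkenhaar, Blobbed topological recursion from
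extended loop equations, arXiv:2301.04068.

\bibitem{Kon} M.~Kontsevich, Intersection theory on the moduli space of
curves and the matrix Airy function, \emph{Commun. Math. Phys.} \textbf{147}
(1992), 1--23.

\bibitem{Mat} A.~Matytsin, On the large-$N$ limit of the Itzykson--Zuber
integral, \emph{Nucl. Phys. B} \textbf{411} (1994), 805--820.

\bibitem{MPT} M.~Mineev-Weinstein, M.~Putinar and R.~Teodorescu, Random
matrices in 2D, Laplacian growth and operator theory, arXiv:0805.0049.

\bibitem{PW} E.~Panzer and R.~Wulkenhaar, Lambert-W solves the
noncommutative $\Phi^4$-model, \emph{Commun. Math. Phys.} \textbf{374}
(2020), 1935--1961.

\bibitem{PT} D.~Prekrat and J.~Tekel, Noncommutative curvature and phase
structure: an exactly solvable quartic matrix model, arXiv:2612.35490.

\bibitem{Sak} M.~Sakai, \emph{Quadrature domains}, Lecture Notes in Math.
\textbf{934}, Springer, 1982.

\bibitem{SW} J.~Sch\"urmann and R.~Wulkenhaar, An algebraic approach to a
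quartic analogue of the Kontsevich model, arXiv:1912.03979.

\end{thebibliography}

\end{document}
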